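# The Erdős–Kac theorem via induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inductive treatment of unbounded remainders gives Berry–Esseen bounds of order $(\log\log N)^{-1/2}$ in the Erdős–Kac theorem under sieve hypotheses alone. This order, conjectured by LeVeque and proved by Rényi and Turán for the integers themselves, cannot be improved. The main result compares an arbitrary event with the independent model, with an error governed by the number of prime factors that must be altered to change its outcome. We give two applications. The first is to polynomials evaluated at integers or at primes, where we also obtain tail asymptotics throughout the moderate deviation range. The second is to Beatty sequences, where we prove a conjecture of Yip.

## 1 Introduction

We obtain normal approximation bounds of the best possible order for the number $\omega(a)$ of distinct prime factors of a random integer $a$, assuming only the information that a sieve requires. The proofs adapt the inductive method of Chen, Goldstein and Röllin (2019).

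Let $n$ be uniform on $\{1,\dots,N\}$ and put $\lambda=\log\log N$. Erdős and Kac (1940) showed that $(\omega(n)-\lambda)/\sqrt\lambda$ is asymptotically standard normal. LeVeque (1949) conjectured that the error in the Kolmogorov metric is $O(\lambda^{-1/2})$, and Rényi and Turán (1958) proved this using the Dirichlet series $\sum z^{\omega(n)}n^{-s}$. The limit theorem itself needs much less. It suffices that the events $p\mid a$ be nearly independent as long as the product of the primes involved stays below a small power of $N$; see Granville and Soundararajan (2007).

In that generality the known methods miss LeVeque's rate. The Kubilius model replaces the primes up to $N^{1/u}$ by independent variables and discards the others. To make the cost of the replacement $O(\lambda^{-1/2})$ one must let $u\to\infty$, and then the discarded part is unbounded. The result is an extra factor $\log\log\log N$, slightly reduced by Barban and Vinogradov (1964); see Kubilius (1964) and Elliott (1980). Harper (2009) met the same factor using Stein's method. Chen, Jaramillo and Yang (2021) removed it for a uniform integer, by relying on the special structure of that distribution. Yip (2026, Section 9) notes the continued dependence of sharp rates on complex analysis, and conjectures LeVeque's rate for Beatty sequences.

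Chen, Goldstein and Röllin (2019), building on Bergström (1944) and Bolthausen (1984), show how to handle an unbounded remainder without loss. One conditions on the variables responsible for it and finds, inside the statistic, a copy of the original problem with a smaller, random parameter. That copy supplies the concentration estimate, and a contracting recursive inequality closes the argument.

We follow this plan, but without the Stein equation, since sieve data do not provide a coupling. The primes are grouped into blocks of decreasing size, and the test function is replaced by a truncated discrete Taylor expansion. The expansion is exact unless some block contains too many prime factors. The last such block is the random parameter, and the primes below it form the embedded problem. The recursion appears in (4.7).

Several other ingredients are classical. Blocks with increasing truncation levels come from Brun's sieve; see Ford and Halberstam (2000). Cutting an integer at a point determined by its own factorization goes back to Erdős (1952). Bounding an exponential weight through a small divisor is the device of Landreau (1989). Polynomial majorants were used by Diakonikolas et al. (2010) for normal approximation under limited independence.

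**General Framework.** Fix an integer $r\ge1$ and real numbers $\kappa\ge1$ and $D\ge2$. A *configuration* is a finite set of pairs $(p,i)$, with $p$ prime and $1\le i\le r$. We write $|x|$ for the cardinality of a configuration $x$, and $d(x)$ for the product of the distinct primes occurring in it. We consider a random configuration $X$, typically $\{(p,i):p\mid a_i\}$ for random integers $a_1,\dots,a_r$, and a second random configuration $Y$ serving as its model.

### 1.1 Abstract approximation theorems

We impose two conditions.

**(S1)** The sets $Y(p)=\{i:(p,i)\in Y\}$ are independent, $\mathbb P[Y(p)\ne\emptyset]\le\kappa/p$ for all $p$, and $Y(p)=\emptyset$ for $p>D$.

**(S2)** $d(X)\le D^\kappa$ almost surely.

The quality of the model is measured by the usual sieve remainder,
$$\mathcal E(H)=\sum_{\sigma:\,d(\sigma)\le D}H^{|\sigma|}\,\big|\mathbb P[\sigma\subset X]-\mathbb P[\sigma\subset Y]\big|,\qquad H\ge1 .$$
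For a set $\mathcal A$ of configurations, let $h(x)$ be the least number of insertions and deletions that take $x$ into $\mathcal A$ if $x\notin\mathcal A$, or out of $\mathcal A$ if $x\in\mathcal A$.

**Theorem 1.1.** *Assume (S1) and (S2), and let $B>1$. There are constants $C$ and $H$, depending only on $r$, $\kappa$ and $B$, such that for every $\mathcal A$,*
$$\big|\mathbb P[X\in\mathcal A]-\mathbb P[Y\in\mathcal A]\big|\le C\big(\mathbb E B^{-h(Y)}+\mathcal E(H)\big).$$

No primes are discarded, and the first term on the right involves only the independent model.

For the next result, let $\psi(p,i)\in\mathbb R^s$ satisfy $|\psi(p,i)|\le1$, and put $S(x)=\sum_{(p,i)\in x}\psi(p,i)$. Let $\mu$ and $\Gamma$ be the mean and covariance matrix of $S(Y)$, and suppose that the smallest eigenvalue $\gamma^2$ of $\Gamma$ is positive. Let $Z$ be a standard normal vector, and define
$$d_c(U,Z)=\sup_K|\mathbb P[U\in K]-\mathbb P[Z\in K]|,$$
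the supremum being over convex Borel sets.

**Theorem 1.2.** *Under (S1) and (S2) there are $C$ and $H$, depending only on $r$, $\kappa$ and $s$, such that*
$$d_c\big(\Gamma^{-1/2}(S(X)-\mu),Z\big)\le C\big(\gamma^{-1}+\mathcal E(H)\big).$$

For the number of prime factors itself, the error decays in the tails. Let $\Pi_\lambda$ denote a Poisson variable with mean $\lambda$.

**Theorem 1.3.** *Assume (S1) and (S2) with $r=1$. Let $\lambda\ge1$ satisfy $\big|\mathbb E|Y|-\lambda\big|\le\kappa$, and let $0<\delta<1$. There are $C$ and $H$, depending only on $\kappa$ and $\delta$, such that for all integers $k\in[\delta\lambda,\lambda/\delta]$,*
$$\big|\mathbb P[|X|\le k]-\mathbb P[\Pi_\lambda\le k]\big|\le C\big(\mathbb P[\Pi_\lambda=k]+\mathcal E(H)\big).$$

These three theorems are proved in Section 4.

### 1.2 Applications

Throughout, $N\ge16$, $\omega(-a)=\omega(a)$ and $\omega(0)=0$.

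Our first application is to polynomial values. Halberstam (1956) proved the Erdős–Kac theorem for $\omega(f(n))$, with $n$ running over integers or primes, and LeVeque (1949) considered the pair $(\omega(n),\omega(n+1))$. Tenenbaum (2018) gave upper bounds of the expected order for the joint point probabilities of $\omega$ at polynomial values. For shifted primes, Ford (2025) obtained total variation estimates in a Kubilius model. For two consecutive integers, Tao and Teräväinen (2025) obtained local asymptotics at most scales $N$.

We make no claim of novelty for a single linear polynomial. For irreducible polynomials of higher degree, or for general tuples, we know of no earlier bound of optimal order.

**Theorem 1.4.** *Let $n$ be uniform either on the integers or on the primes in $[1,N]$. In the second case, assume that the polynomials below do not vanish at $0$.*

*(a) Let $f_1,\dots,f_r\in\mathbb Z[t]$ be nonconstant and irreducible, no two proportional, and let $\lambda=\log\log N$. There are $c,C>0$, depending only on the polynomials, such that*
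$$\frac c{\sqrt\lambda}\le d_c\bigg(\Big(\frac{\omega(f_i(n))-\lambda}{\sqrt\lambda}\Big)_{i\le r},\,Z\bigg)\le\frac C{\sqrt\lambda}.$$

*(b) Let $f\in\mathbb Z[t]$ have $w\ge1$ distinct irreducible factors of positive degree. Let $\lambda=w\log\log N$ and $0<\delta<1$. There is $C=C(f,\delta)$ such that for all integers $k\in[\delta\lambda,\lambda/\delta]$,*
$$\big|\mathbb P[\omega(f(n))\le k]-\mathbb P[\Pi_\lambda\le k]\big|\le C\,\mathbb P[\Pi_\lambda=k].$$

**Remark 1.5.** The probabilities $\mathbb P[\Pi_\lambda=j]$, $k\le j\le k+\ell$, are comparable when $\ell(|k-\lambda|+\ell)=O(\lambda)$ and $k\ge\lambda/2$. Part (b) therefore gives
$$\frac{\mathbb P[\omega(f(n))>k]}{\mathbb P[\Pi_\lambda>k]}=1+O\Big(\frac1{\sqrt\lambda}+\frac{k-\lambda}\lambda\Big),\qquad \lambda\le k\le2\lambda .$$
Thus the Poisson tail is asymptotically exact whenever $k-\lambda=o(\lambda)$. By the formula of Selberg (1954), this range cannot be extended in general, even for $f(t)=t$.

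Likewise, for integers $2\le\ell\le\sqrt\lambda$ and $|k-\lambda|\le\lambda/\ell$,
$$\mathbb P[k<\omega(f(n))\le k+\ell]=\big(1+O(1/\ell)\big)\,\mathbb P[k<\Pi_\lambda\le k+\ell].$$
We do not obtain asymptotics for a single value of $\omega$. The parity phenomenon shows that sieve data cannot determine these.

Our second application is to Beatty sequences, for which Banks and Shparlinski (2007) proved an Erdős–Kac theorem. Yip (2026) gave multivariate and quantitative versions, and conjectured that the Kolmogorov distance has order $(\log\log N)^{-1/2}$. We prove this with no Diophantine condition, and with a constant that is locally uniform in the parameters. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.6.** *For every $A\ge1$ there is a constant $C_A$ with the following property. If $1/A\le\alpha\le A$, $|\beta|\le A$, $n$ is uniform on $\{1,\dots,N\}$ and $\lambda=\log\log N$, then*
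$$\sup_{z\in\mathbb R}\bigg|\mathbb P\Big[\frac{\omega(\lfloor\alpha n+\beta\rfloor)-\lambda}{\sqrt\lambda}\le z\Big]-\Phi(z)\bigg|\le\frac{C_A}{\sqrt\lambda}.$$

This order is optimal, by the argument that gives the lower bound in Theorem 1.4(a).

## 2 Values of polynomials

*Proof of Theorem 1.4.* For the upper bounds we may assume that $N$ is large. We treat both parts together, taking $r=1$ and $f_1=f$ in part (b). Constants may depend on the polynomials. Put $D=N^{1/3}$ and
$$X=\{(p,i):f_i(n)\ne0,\ p\mid f_i(n)\}.$$

**Condition (S1).** For $p\le D$, choose independent residues $u_p$ modulo $p$. They are uniform on all classes in the integer case, and on the nonzero classes in the prime case. Let $Y(p)=\{i:p\mid f_i(u_p)\}$. The number of roots of $f_i$ modulo $p$ is bounded, so (S1) holds for large $\kappa$.

**Condition (S2).** The values $|f_i(n)|$ are bounded by a fixed power of $N$, so (S2) also holds for large $\kappa$.

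**The remainder.** Let $d(\sigma)=d$. Apart from the boundedly many $n$ at which some $f_i$ vanishes, $\sigma\subset X$ holds exactly when $n$ lies in a certain set of at most $C^{\omega(d)}$ classes modulo $d$. By the Chinese remainder theorem, $\mathbb P[\sigma\subset Y]$ is the proportion of all classes, or of all reduced classes, that belong to this set.

There are at most $2^{r\omega(d)}$ such $\sigma$, each with $|\sigma|\le r\omega(d)$. Hence
$$\mathcal E(H)\le\sum_{d\le D}C_H^{\omega(d)}e(d),$$
where $e(d)=O(1/N)$ in the integer case, and
$$e(d)=\max_{(c,d)=1}\Big|\frac{\pi(N;d,c)}{\pi(N)}-\frac1{\varphi(d)}\Big|+O\Big(\frac1{\pi(N)}\Big)$$
in the prime case.

In both cases $\sum_{d\le D}e(d)=O_A((\log N)^{-A})$ for every $A$. For primes this is the Bombieri–Vinogradov theorem. We also have the trivial bound $e(d)=O(\log N/\varphi(d))$, and $\sum_{d\le D}C_H^{2\omega(d)}/\varphi(d)$ is at most a fixed power of $\log N$. The Cauchy–Schwarz inequality now gives
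$$\mathcal E(H)=O_{H,A}\big((\log N)^{-A}\big)\quad\text{for all $H$ and $A$.}\tag{2.1}$$

**Part (a).** By Landau's prime ideal theorem, the number $\nu(p)$ of roots modulo $p$ of a fixed irreducible polynomial satisfies
$$\sum_{p\le D}\frac{\nu(p)}p=\log\log D+O(1).\tag{2.2}$$
For all but finitely many $p$, no two of the $f_i$ have a common root modulo $p$. In the prime case, $0$ is a root for only finitely many $p$.

Take $\psi(p,i)$ to be the $i$th unit vector of $\mathbb R^r$, so that $S(X)=(\omega(f_i(n)))_{i\le r}$. Then
$$\mu=(\lambda,\dots,\lambda)+O(1),\qquad\Gamma=\lambda I+O(1).$$
The normal law with these parameters is within $O(\lambda^{-1/2})$, in total variation, of the one with parameters $(\lambda,\dots,\lambda)$ and $\lambda I$. The upper bound follows from Theorem 1.2 and (2.1).

For the lower bound we use the lattice argument of Englund (1981). The distribution function of the first standardized coordinate is constant on an interval of length $\lambda^{-1/2}$ contained in $[-1,1]$. On that interval $\Phi$ increases by at least $c\lambda^{-1/2}$.

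**Part (b).** Applying (2.2) to the irreducible factors of $f$ gives $\mathbb E|Y|=\lambda+O(1)$. By Stirling's formula, $\mathbb P[\Pi_\lambda=k]\ge(\log N)^{-C(f,\delta)}$ in the stated range. The claim follows from Theorem 1.3 and (2.1). ∎

## 3 Beatty sequences

*Proof of Theorem 1.6.* Constants may depend on $A$, and we may assume that $N$ is large. Write $b_n=\lfloor\alpha n+\beta\rfloor$. By Dirichlet's theorem there are coprime integers $a,q$ with
$$1\le q\le N^{1/2},\qquad|q\alpha-a|\le N^{-1/2}.$$
For large $N$ we have $1\le a\le2Aq$. Put
$$w(n)=\#\{p:p\mid a,\ p\mid b_n\},\qquad\nu=\sum_{p\mid a}\frac1p .$$
Splitting the last sum at $p=\log N$ shows that $\nu=O(\log\lambda)$.

**Decomposition into progressions.** Discard the integers $n\le A(A+1)$, so that $b_n\ge1$ for those that remain. Along a residue class modulo $q$,
$$b_{n_0+qj}=aj+\lfloor\alpha n_0+\beta+j(q\alpha-a)\rfloor .$$
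The last term is monotone in $j$ and takes at most $N^{1/2}/q+2$ values. The remaining integers therefore split into at most $3N^{1/2}$ sets, on each of which $b_n$ runs through an arithmetic progression with difference $a$.

Sets with fewer than $N^{1/4}$ elements cover at most $3N^{3/4}$ integers, and we discard them too. Let $P$ be one of the other sets. The function $w$ is constant on $P$, say equal to $w_P$.

**Conditions (S1) and (S2).** Let $n$ be uniform on $P$. Take $r=1$ and $D=N^{1/8}$, and let $X$ consist of the primes that divide $b_n$ but not $a$. Let $Y$ contain each prime $p\le D$ with $p\nmid a$ independently with probability $1/p$. Both conditions hold with $\kappa=9$.

**The remainder.** If $(d,a)=1$, the probability that $d\mid b_n$ differs from $1/d$ by at most $N^{-1/4}$. Hence $\mathcal E(H)=O_H(N^{-1/16})$.

The mean and variance of $|Y|$ both equal $\lambda-\nu+O(1)$, and $\omega(b_n)=w_P+|X|$. Theorem 1.2 gives, uniformly in $z$ and $P$,
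$$\mathbb P\big[\omega(b_n)\le\lambda+z\sqrt\lambda\;\big|\;n\in P\big]=\Phi\Big(z-\frac{w_P-\nu}{\sqrt\lambda}\Big)+O(\lambda^{-1/2}).$$
Here we replaced the variance by $\lambda$, at a cost of $O((1+\nu)/\lambda)$.

**Averaging.** Now let $n$ be uniform on $\{1,\dots,N\}$. Averaging over $P$ and expanding $\Phi$ to second order yields
$$\mathbb P\big[\omega(b_n)\le\lambda+z\sqrt\lambda\big]=\Phi(z)+O\Big(\frac{1+|\mathbb Ew(n)-\nu|}{\sqrt\lambda}+\frac{\mathbb E(w(n)-\nu)^2}\lambda\Big).\tag{3.1}$$

To estimate these moments, let $d\mid a$. Then $d\mid b_n$ exactly when the fractional part of $(\alpha n+\beta)/d$ lies in $[0,1/d)$. For $n=n_0+j$ with $0\le j<q$,
$$\frac{\alpha n+\beta}d=\frac{\alpha n_0+\beta}d+\frac{j\,(a/d)}q+\theta_j,\qquad|\theta_j|\le N^{-1/2}\le\frac1q .$$
Since $a/d$ is coprime to $q$, the middle term runs through all multiples of $1/q$ modulo one. Thus $d\mid b_n$ for $q/d+O(1)$ of any $q$ consecutive integers $n$. As $q/N\le1/q$, we conclude that
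$$\mathbb P[d\mid b_n]=\frac1d+O\Big(\frac1q\Big).$$

Apply this with $d$ a prime or a product of two distinct primes. Since $a\le 2Aq$,
$$|\mathbb Ew(n)-\nu|=O\Big(\frac{\omega(a)}q\Big)=O(1),\qquad\mathbb E(w(n)-\nu)^2\le\nu+O\Big(\frac{\omega(a)^2}q\Big)=O(\log\lambda).$$
Substitution into (3.1) completes the proof. ∎

## 4 Proof of Theorems 1.1, 1.2 and 1.3

Until the end of the proof of Theorem 1.1, constants depend only on $r$, $\kappa$ and $B$. We may assume that $\mathcal A$ and its complement are nonempty. Put $\rho=B^{-h}$ and $b=1+B$, so that $0<\rho\le1$.

We have $|h(x)-h(x')|\le|x\triangle x'|$ for all $x,x'$. Moreover, $h(x)\le|x\triangle x'|$ when exactly one of the two lies in $\mathcal A$. Therefore
$$\rho(x')\le B^{|x\triangle x'|}\rho(x),\qquad|1_{\mathcal A}(x')-1_{\mathcal A}(x)|\le B^{|x\triangle x'|}\rho(x).\tag{4.1}$$

Let $m$ be a positive integer, to be fixed after Lemma 4.1, and set
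$$L=12(m+2),\qquad y=D^{1/L},\qquad m_0=1,\qquad m_k=m+k\quad(k\ge1).$$
Block $0$ consists of the pairs $(p,i)$ with $p>y$. For $k\ge1$, block $k$ consists of those with $y^{2^{-k}}<p\le y^{2^{1-k}}$. Choose $J\ge1$ so that all blocks beyond $J$ are empty.

We write $x_k$ for the part of $x$ in block $k$, and define $x_{\ge k}$, $x_{>k}$ and $x_{\le k}$ similarly. Call $x$ *light* if $|x_k|<m_k$ for all $k\ge0$. There are finitely many light configurations, and none meets block $0$.

With $c(x)=\sum_{k\ge0}2^{-k}|x_k|$, Condition (S2) and the definition of the blocks give
$$c(X)\le r\kappa L,\qquad\text{and}\qquad d(x)\le D\ \text{ whenever }x_0=\emptyset\text{ and }c(x)\le L/2.\tag{4.2}$$
We also note that $\sum_{k\ge1}2^{-k}m_k=L/12$.

By Mertens' theorem there is an absolute $C_0\ge1$ such that $\sum_{t<p\le t^2}1/p\le C_0$ for all $t>1$. Put $\Lambda(z)=\exp(C_0\kappa z^r)$. By (S1), the $Y_k$ are independent and, for $z\ge1$,
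$$\mathbb Ez^{|Y_k|}\le\Lambda(z)\quad(k\ge1),\qquad\mathbb Ez^{|Y_0|}\le\Lambda(z)^L.\tag{4.3}$$

Let $g_k=\mathbb E\rho(Y_{\ge k})$, so that $g_0=\mathbb EB^{-h(Y)}$. From (4.1), independence, and $\mathbb EB^{-|Y_k|}\ge1/\mathbb EB^{|Y_k|}$, we obtain
$$g_{k+1}\le\Lambda(B)g_k\quad(k\ge1),\qquad g_1\le\Lambda(B)^Lg_0.\tag{4.4}$$

The unbounded remainders will be controlled by the weights
$$M^z_{k,j}(x)=z^{|x_k|+\dots+|x_j|}\,1\{|x_j|\ge m_j\},\qquad1\le k\le j\le J .$$

**Lemma 4.1.** *For $z\ge1$ there is a constant $C_z$, depending only on $z$, $r$, $\kappa$ and $B$, such that*
$$\sum_{j=k}^J\mathbb EM^z_{k,j}(Y)\,g_{j+1}\le C_z2^{-m}g_k,\qquad1\le k\le J .$$

*Proof.* Let $t=\Lambda(z)\Lambda(B)$, which is at least $z$. By (4.3) and (4.4), the $j$th term is at most
$$t^j\,\mathbb E\big[t^{|Y_j|}1\{|Y_j|\ge m_j\}\big]g_k\le t^j(2t)^{-m-j}\Lambda(2t^2)g_k\le2^{-m-j}\Lambda(2t^2)g_k .$$
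Now sum over $j$. ∎

We fix $m$ so that $C_{2+2b}\,2^{-m}\le1/2$. Then $m$ and $L$ depend only on $r$, $\kappa$ and $B$.

A *polynomial* is a finite sum $Q(x)=\sum_\xi c_\xi1\{\xi\subset x\}$, and $c_\xi$ is its coefficient at $\xi$. For a function $F$ of configurations and disjoint $\sigma,v$, put
$$\Delta_\sigma F(v)=\sum_{\tau\subset\sigma}(-1)^{|\sigma\setminus\tau|}F(\tau\cup v).$$
Möbius inversion gives $F(u\cup v)=\sum_{\sigma\subset u}\Delta_\sigma F(v)$ for disjoint $u,v$. The truncated Taylor expansion of $F$ is the polynomial
$$TF(x)=\sum_{\sigma\subset x,\ \sigma\text{ light}}\Delta_\sigma F(\emptyset).$$

**Lemma 4.2.** *Let $F$ be $\rho$ or $1_{\mathcal A}$. If $x$ is light, then $TF(x)=F(x)$. Otherwise, let $j$ be the largest index with $|x_j|\ge m_j$. Then $x_{>j}$ is light, and*
$$|F(x)-TF(x)|\le(1+b)^{|x_{\le j}|}\rho(x_{>j}),\tag{4.5}$$
$$|T\rho(x)|\le\rho(x_{>j})\sum_{\sigma\subset x_{\le j},\ \sigma\text{ light}}b^{|\sigma|}.\tag{4.6}$$

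*Proof.* The first claim is Möbius inversion. For the others, put $u=x_{\le j}$ and $v=x_{>j}$. The light subsets of $x$ are the unions of a light $\sigma\subset u$ with an arbitrary $\sigma'\subset v$. Möbius inversion applied to $\Delta_\sigma F$ gives $\sum_{\sigma'\subset v}\Delta_{\sigma\cup\sigma'}F(\emptyset)=\Delta_\sigma F(v)$. Hence
$$TF(x)=\sum_{\sigma\subset u,\ \sigma\text{ light}}\Delta_\sigma F(v),\qquad F(x)-TF(x)=\sum_{\sigma\subset u,\ \sigma\text{ not light}}\Delta_\sigma F(v).$$

The first inequality in (4.1) gives $|\Delta_\sigma\rho(v)|\le b^{|\sigma|}\rho(v)$ for all $\sigma$. If $\sigma\ne\emptyset$, we may subtract $1_{\mathcal A}(v)$ from every term in $\Delta_\sigma1_{\mathcal A}(v)$. The second inequality in (4.1) then gives $|\Delta_\sigma1_{\mathcal A}(v)|\le b^{|\sigma|}\rho(v)$. Since the empty set is light, summing over $\sigma$ proves both bounds. ∎

The next lemma is the inductive step. It provides the concentration estimate for the embedded problem. The estimate takes the form of a nonnegative polynomial majorant, so it can still be used after conditioning on larger primes. Put $H_0=3(2b+1)$.

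**Lemma 4.3.** *For each $1\le k\le J+1$ there is a polynomial $U_k$ with the following properties.*

*(i) $U_k(x)\ge\rho(x_{\ge k})\,1\{x_{\ge k}\text{ is light}\}$ for all $x$.*

*(ii) Its coefficient at $\xi$ is at most $H_0^{|\xi|}$ in absolute value. It vanishes unless $\xi=\xi_{\ge k}$ and $|\xi_i|\le2m_i$ for all $i$.*

*(iii) $\mathbb EU_k(Y)\le3g_k$.*

*Proof.* We use backward induction, starting from the constant $U_{J+1}=\rho(\emptyset)=g_{J+1}$. Suppose that $U_{k+1},\dots,U_{J+1}$ have been constructed. For $k\le j\le J$ let
$$W_{k,j}(x)=\sum_{\sigma,\tau}b^{|\sigma|}1\{\sigma\cup\tau\subset x\}.$$
Here $\sigma$ runs over the light configurations in blocks $k,\dots,j$, and $\tau$ over the subsets of block $j$ with $m_j$ elements. Define
$$U_k(x)=T\rho(x_{\ge k})+\sum_{j=k}^JW_{k,j}(x)U_{j+1}(x).$$

*Property (i).* Every term in the sum is nonnegative. If $x_{\ge k}$ is light, the first term equals $\rho(x_{\ge k})$. Otherwise, let $j$ be the largest index with $|x_j|\ge m_j$. Then $U_{j+1}(x)\ge\rho(x_{>j})$, and (4.6) gives $W_{k,j}(x)U_{j+1}(x)\ge|T\rho(x_{\ge k})|$. Hence $U_k(x)\ge0$.

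*Property (ii).* The polynomials $W_{k,j}$ and $U_{j+1}$ involve disjoint sets of blocks, so the restrictions on $\xi$ are inherited. The coefficient of $W_{k,j}$ at $\xi$ is at most $(2b+1)^{|\xi|}$, and it vanishes unless $\xi_j\ne\emptyset$. For $\xi\ne\emptyset$, the coefficient of $U_k$ is therefore bounded by
$$b^{|\xi|}+\sum_{j:\,\xi_j\ne\emptyset}(2b+1)^{|\xi_{\le j}|}H_0^{|\xi_{>j}|}\le H_0^{|\xi|}\Big(\frac12+\sum_{t\ge1}3^{-t}\Big)=H_0^{|\xi|}.$$
We used that the numbers $|\xi_{\le j}|$ in the sum are distinct positive integers. The constant term is $\rho(\emptyset)\le1$.

*Property (iii).* We have $W_{k,j}\le M^{2+2b}_{k,j}$. By (4.5),
$$T\rho(x_{\ge k})\le\rho(x_{\ge k})+\sum_{j=k}^JM^{2+2b}_{k,j}(x)\rho(x_{>j}).$$
Put $a_k=\mathbb EU_k(Y)/g_k$ and $q_{k,j}=\mathbb EM^{2+2b}_{k,j}(Y)\,g_{j+1}/g_k$. Independence of the blocks of $Y$, Lemma 4.1 and the choice of $m$ give
$$a_k\le1+\sum_{j=k}^Jq_{k,j}(1+a_{j+1}),\qquad\sum_{j=k}^Jq_{k,j}\le\frac12 .\tag{4.7}$$
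Since $a_{j+1}\le3$ for all $j\ge k$, it follows that $a_k\le3$. ∎

*Proof of Theorem 1.1.* Let $F=1_{\mathcal A}$. The coefficient of $TF$ at a light $\xi$ is at most $2^{|\xi|}$ in absolute value, and $d(\xi)\le D$ by (4.2). Hence
$$|\mathbb E\,TF(X)-\mathbb E\,TF(Y)|\le\mathcal E(2).\tag{4.8}$$
By Lemma 4.2, for every $x$,
$$|F(x)-TF(x)|\le(1+b)^{|x_0|}\Big(\rho(x_{\ge1})1\{x_{\ge1}\text{ light}\}+\sum_{j=1}^JM^{1+b}_{1,j}(x)\rho(x_{>j})1\{x_{>j}\text{ light}\}\Big).\tag{4.9}$$

**The model.** Independence, (4.3) and Lemma 4.1 give
$$\mathbb E|F(Y)-TF(Y)|\le Cg_1.\tag{4.10}$$

**Polynomial bounds for the weights.** Put $G=(1+b)^{4r\kappa}$ and
$$V_j(x)=\sum_\sigma G^{|\sigma|}1\{\sigma\subset x\},$$
where $\sigma$ runs over the configurations in blocks $1,\dots,j$ with $|\sigma_j|\ge m_j$ and $c(\sigma)\le L/3$. We claim that, almost surely,
$$M^{1+b}_{1,j}(X)\le V_j(X).\tag{4.11}$$

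We may suppose that $|X_j|\ge m_j$. Form $\sigma\subset X$ by taking $\lceil|X_i|/(4r\kappa)\rceil$ elements from each block $1\le i<j$, and $\max\{m_j,\lceil|X_j|/(4r\kappa)\rceil\}$ elements from block $j$. By (4.2),
$$c(\sigma)\le\frac{c(X)}{4r\kappa}+\sum_{i\ge1}2^{-i}m_i\le\frac L4+\frac L{12}=\frac L3 .$$
So $\sigma$ occurs in $V_j(X)$. Since $G^{|\sigma|}\ge(1+b)^{|X_1|+\dots+|X_j|}$, the claim follows.

**The error for $X$.** By (4.2), $|X_0|\le r\kappa L$. Combining (4.9), (4.11) and Lemma 4.3(i), we obtain
$$|F(X)-TF(X)|\le C\,Q(X),\qquad\text{where}\quad Q=U_1+\sum_{j=1}^JV_jU_{j+1}.$$

Every $\xi$ occurring in $Q$ avoids block $0$ and has $c(\xi)\le L/3+L/6=L/2$. Hence $d(\xi)\le D$. The $j$th term of the sum contributes to the coefficient at $\xi$ only if $\xi_j\ne\emptyset$. That coefficient is therefore bounded by
$$(1+|\xi|)\max\{G,H_0\}^{|\xi|}\le H^{|\xi|},\qquad\text{where}\quad H=2\max\{G,H_0\}.$$
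It follows that $\mathbb EQ(X)\le\mathbb EQ(Y)+\mathcal E(H)$.

Since $V_j\le M^{1+G}_{1,j}$, independence and Lemmas 4.3(iii) and 4.1 give
$$\mathbb EQ(Y)\le3g_1+3\sum_{j=1}^J\mathbb EM^{1+G}_{1,j}(Y)\,g_{j+1}\le Cg_1 .$$
Thus
$$\mathbb E|F(X)-TF(X)|\le C\big(g_1+\mathcal E(H)\big).\tag{4.12}$$
Adding (4.8), (4.10) and (4.12), and using $g_1\le Cg_0$ from (4.4), proves the theorem. ∎

*Proof of Theorem 1.2.* Constants may now depend on $s$. We use two results, due to Bentkus (2005) and Ball (1993), in the form given by Raič (2019, Theorems 1.1 and 1.2 and Proposition 1.1).

- If independent centred vectors $\eta_i\in\mathbb R^s$ have covariance matrices summing to $I$, then $d_c(\sum\eta_i,Z)\le C\sum\mathbb E|\eta_i|^3$.
- For convex $K$ and $t>0$, we have $\mathbb P[\operatorname{dist}(Z,\partial K)\le t]\le Ct$.

Put $W(x)=\Gamma^{-1/2}(S(x)-\mu)$. Then $W(Y)$ is a sum of independent centred vectors, one for each prime. Each has norm at most $2r/\gamma$, and their second moments sum to $s$. Hence $d_c(W(Y),Z)\le C/\gamma$.

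Let $K$ be convex and take $\mathcal A=\{x:W(x)\in K\}$. One insertion or deletion moves $W$ by at most $1/\gamma$, so $h(x)\ge\gamma\operatorname{dist}(W(x),\partial K)$. The set of points within distance $t$ of $\partial K$ is a difference of two nested convex sets. Therefore
$$\mathbb P[h(Y)\le j]\le\frac{C(j+1)}\gamma,\qquad j\ge1,$$
and summing over $j$ gives $\mathbb E2^{-h(Y)}\le C/\gamma$. Now apply Theorem 1.1 with $B=2$. ∎

*Proof of Theorem 1.3.* Constants now depend on $\kappa$ and $\delta$. We estimate the model by a standard contour argument; compare Selberg (1954) and Hwang (1999). With $\theta_p=\mathbb P[Y(p)\ne\emptyset]$, write
$$\mathbb Ez^{|Y|}=e^{\lambda(z-1)}R(z),\qquad R(z)=e^{(\mathbb E|Y|-\lambda)(z-1)}\prod_p\big(1+\theta_p(z-1)\big)e^{-\theta_p(z-1)}.$$
We have $|(1+u)e^{-u}|\le e^{|u|^2/2}$ for complex $u$, and $\sum\theta_p^2\le\kappa^2$. So $R$ is entire and bounded by a constant on $|z|\le1+1/\delta$. As $R(1)=1$, the maximum principle gives the same for $R_1(z)=(R(z)-1)/(1-z)$.

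Let $t=k/\lambda\in[\delta,1/\delta]$. By Cauchy's formula on $|z|=t$ and Stirling's formula, the coefficient of $z^j$ in either $e^{\lambda(z-1)}R(z)$ or $e^{\lambda(z-1)}R_1(z)$ has absolute value at most
$$Ct^{-j}e^{k-\lambda}\int_{-\pi}^\pi e^{k(\cos u-1)}\,du\le\frac{Ct^{-j}e^{k-\lambda}}{\sqrt k}\le C\delta^{-|j-k|}\,\mathbb P[\Pi_\lambda=k].$$
These two coefficients are $\mathbb P[|Y|=j]$ and $\mathbb P[|Y|\le j]-\mathbb P[\Pi_\lambda\le j]$. In particular,
$$\big|\mathbb P[|Y|\le k]-\mathbb P[\Pi_\lambda\le k]\big|\le C\,\mathbb P[\Pi_\lambda=k].$$

For $\mathcal A=\{x:|x|\le k\}$ we have $h(x)\ge\big||x|-k\big|$. With $B=2/\delta$, it follows that
$$\mathbb EB^{-h(Y)}\le C\sum_{j\ge0}2^{-|j-k|}\,\mathbb P[\Pi_\lambda=k]\le C\,\mathbb P[\Pi_\lambda=k].$$
An application of Theorem 1.1 completes the proof. ∎
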